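\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Renewal sets and the existence of tight\\ generalized shift-invariant frames}
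\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uhr and Lemvig asked which countable systems of lattices carry a tight generalized shift-invariant frame. We answer this question, without any integrability or convergence hypothesis, for the systems $(n_j\Z^d)_j$ with integers $n_j$ and $d\ge2$. Tight frames, pairs of dual frames and orthonormal bases exist for the same sequences $(n_j)$, and an arithmetic divergence condition describes these sequences. For $d=1$ our necessary and sufficient conditions differ only in that a subgroup index $k$ is replaced by Euler's $\varphi(k)$. The same conditions govern band-limited orthonormal bases for arbitrary real steps, and thus for every lattice system in $\R$. The sufficient condition is valid on all second countable locally compact abelian groups. We also construct a lattice system that carries frames with ratio of frame bounds arbitrarily close to one, but no tight frame and no pair of dual frames. Finally, we show that the sequences admitting tight frames form a complete analytic set, so that no Borel condition can characterize them.
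\end{abstract}

\section{Statement of the problem}

\subsection{Some terminology}

Let $G$ be a second countable locally compact abelian (LCA) group, and write $T_xf=f(\cdot-x)$. A \emph{lattice system} is a countable family $\cG=(\Gamma_j)_{j\in J}$ of discrete cocompact subgroups of $G$, with repetitions allowed. Functions $g_j\in L^2(G)$ then generate the \emph{generalized shift-invariant} (GSI) system $(T_\gamma g_j)_{j\in J,\gamma\in\Gamma_j}$; see \cite{HLW,RS,JL}.

We speak of Bessel, frame, Parseval or orthonormal basis \emph{generators} for $\cG$ according to the properties of this system. Some of the $g_j$ may vanish, except in the case of a basis. Every tight frame is a multiple of a Parseval frame. Two families $(g_j)$, $(h_j)$ of Bessel generators are \emph{dual frame generators} if
\[
 f=\sum_{j\in J}\sum_{\gamma\in\Gamma_j}\ip{f}{T_\gamma g_j}T_\gamma h_j
 \qquad (f\in L^2(G)).
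\]
Generators are \emph{band-limited} if each $\hat g_j$ vanishes outside a compact set, which may depend on $j$. Following \cite{FL}, the \emph{bandwidth} of $\cG$ is $BW(\cG)=\sum_j1/\covol(\Gamma_j)$.

We call a lattice system in $\R^d$ \emph{scalar} if $\Gamma_j=c_j\Z^d$, and we call the numbers $c_j>0$ its \emph{steps}. Every lattice system in $\R$ is scalar, and a linear change of variables reduces any system $(c_j\Gamma)_j$ to this form. For positive reals, $a\mid b$ means $b/a\in\N$.

\subsection{Aims of this paper}

F\"uhr and Lemvig \cite{FL} posed the problem of deciding which lattice systems have tight frame generators. They proved that a system in $\R$ has frame generators with their \emph{unconditional convergence property} exactly when its bandwidth is infinite \cite[Corollary 3.17]{FL}. This property relaxes the local integrability conditions of \cite{HLW,JL}, and it is automatic when the dual lattices are independent \cite[Theorem 5.3]{FL}.

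Without such a hypothesis, infinite bandwidth is no longer necessary. Bownik and Rzeszotnik \cite{BR} obtained orthonormal bases by partitioning $\Z$ into cosets of the lattices $N^j\Z$, and \cite[Theorem 4.1]{FL} extends this idea to arbitrary decreasing chains. Van Velthoven and Voigtlaender \cite{VV} recently used these bases to disprove the Calder\'on sum conjecture for wavelets. To our knowledge, the literature contains no criterion for the systems that lie between the two extremes of independence and nesting. Divisibility constraints on the steps are known in two related settings, namely finite filter banks \cite{DV} and disjoint covering systems \cite{BV}.

Our criterion uses Jordan's totient $\varphi_d(k)=k^d\prod_{p\mid k}(1-p^{-d})$. Thus $\varphi_1=\varphi$ is Euler's function.

\begin{definition}\label{def:renewal}
Let $(c_j\Z^d)_{j\in J}$ be a scalar system and let $\emptyset\ne\cM\subset(0,\infty)$. For $a\in\cM$ with $a\mid c_j$ put
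\[
 K_j(a)=\{c_j/b:\ b\in\cM,\ a\mid b\mid c_j\}\subset\N .
\]
We call $\cM$ a \emph{renewal set} if
\begin{equation}\label{eq:renewal}
 \sum_{j:\ a\mid c_j}\ \max_{k\in K_j(a)}\frac1{k^d}=\infty
 \qquad\text{for every }a\in\cM .
\end{equation}
We call it a \emph{weak renewal set} if \eqref{eq:renewal} holds with $\varphi_d(k)$ in place of $k^d$.
\end{definition}

The idea is as follows. A lattice of index $k^d$ in $b\Z^d$ can capture the fraction $k^{-d}$ of the energy of any vector in an $a\Z^d$-invariant space. In doing so it leaves behind a space that is only $b\Z^d$-invariant, so the same problem has to be solvable for $b$.

For integer steps, $\{1\}$ is a renewal set exactly when the bandwidth is infinite. An infinite divisibility chain among the steps is a renewal set as well. For $d\ge2$ we have $k^d/\zeta(d)\le\varphi_d(k)\le k^d$, so the two notions in Definition~\ref{def:renewal} coincide. For $d=1$ the weights differ by the factor $k/\varphi(k)=O(\log\log 3k)$.

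\begin{theorem}\label{thm:main}
Let $\cG=(n_j\Z^d)_{j\in J}$ with $n_j\in\N$, and consider the following statements about $\cG$ and $L^2(\R^d)$.
\begin{enumerate}
\item[\rm(i)] There is a renewal set $\cM\subset\N$.
\item[\rm(ii)] There are band-limited orthonormal basis generators.
\item[\rm(iii)] There are Parseval generators.
\item[\rm(iv)] There are dual frame generators.
\item[\rm(v)] There is a weak renewal set $\cM\subset\N$.
\end{enumerate}
Each statement implies the next. All five are equivalent if $d\ge2$, and also if $d=1$ and $\sup_j n_j/\varphi(n_j)<\infty$.
\end{theorem}

For band-limited bases the steps need not be integers.

\begin{theorem}\label{thm:real}
Let $\cG$ be any scalar system in $\R^d$. If $BW(\cG)=\infty$ or there is a renewal set, then $\cG$ has band-limited orthonormal basis generators. Conversely, if it has such generators, then $BW(\cG)=\infty$ or there is a weak renewal set. For $d\ge2$ the first condition is therefore necessary and sufficient.
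\end{theorem}

In \cite{FL} the existence problems for frames and for tight frames are treated side by side. They have different answers.

\begin{theorem}\label{thm:gap}
For every $d\ge1$ there is a system $(n_j\Z^d)_{j\in\N}$ with integer steps that has frame generators with bounds $1-\varepsilon$ and $1$ for every $\varepsilon\in(0,1)$, but has no dual frame generators. In particular it carries no tight frame.
\end{theorem}

Our criterion quantifies over infinite sets $\cM$. This cannot be avoided by any combination of series, limits and countably many quantifiers.

\begin{theorem}\label{thm:analytic}
For every $d\ge1$, the set of $(n_j)\in\N^\N$ for which $(n_j\Z^d)_j$ has Parseval generators is complete analytic. In particular it is not a Borel set.
\end{theorem}

Section~\ref{sec:nec} proves the necessary conditions. Like \cite{Lau,HLW,FL}, we study the frame identity along the translates of one test function, which produces a series of periodic functions. This series need not converge uniformly or in mean, and we replace convergence hypotheses by a Baire category argument and an inclusion--exclusion kernel. Section~\ref{sec:suf} proves the sufficient condition on LCA groups, Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}, and Section~\ref{sec:app} contains Theorem~\ref{thm:analytic}, the case $G=\Z$ and examples.

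We do not solve the problem of \cite{FL} in full generality. In dimension one the gap between $k$ and $\varphi(k)$ remains, and we prove no necessary condition for non-scalar systems. Tight frames with non-integer steps are not described by renewal sets, as Proposition~\ref{prop:rational} shows.

\section{Notation for LCA groups and periodic functions}

Haar measures on $G$ and $\widehat G$ are normalized so that the Fourier transform is unitary. For a Borel set $Q\subset\widehat G$, let $PW_Q$ be the space of all $f\in L^2(G)$ whose Fourier transform vanishes outside $Q$. For a lattice $\Gamma$ with annihilator $\Gamma^\perp$, let $S_\Gamma(u)$ be the closed span of the $\Gamma$-translates of $u$, and put $[u]_\Gamma=\sum_{\alpha\in\Gamma^\perp}|\hat u(\cdot+\alpha)|^2$.

We use the following standard facts; see \cite{CP}. The space $S_\Gamma(u)$ consists of all $f\in L^2(G)$ with $\hat f=m\hat u$ for some measurable $\Gamma^\perp$-periodic function $m$. Define $g$ by
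\begin{equation}\label{eq:normalize}
 \hat g=\covol(\Gamma)^{1/2}\,\hat u\,[u]_\Gamma^{-1/2}
\end{equation}
where $[u]_\Gamma>0$, and by $\hat g=0$ elsewhere. Then the $\Gamma$-translates of $g$ form a Parseval frame for $S_\Gamma(u)$. They are orthonormal if $[u]_\Gamma>0$ almost everywhere.

A function $w$ on $\Z^d$ is \emph{$n$-periodic} if it is invariant under $n\Z^d$. We then put
\[
 \|w\|_{(n)}=\sum_{x\in(\Z/n\Z)^d}|w(x)| .
\]
Periodic functions extend continuously to the compact metrizable group $X=\prod_p\Z_p^d$, where $\Z_p$ denotes the $p$-adic integers. The subgroup $\Z^d$ is dense in $X$. The characters of $X$ are the extensions of $e_\alpha(x)=e^{2\pi i\alpha\cdot x}$, $\alpha\in(\Q/\Z)^d$, and $\ord\alpha$ denotes the order of $\alpha$. Fourier coefficients on $X$ refer to normalized Haar measure. If $w$ is $n$-periodic, then $\hat w(\alpha)=0$ unless $\ord\alpha\mid n$.

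The number $\varphi_d(k)$ counts the elements of order $k$ in $(\Z/k\Z)^d$. The product formula gives $\varphi_d\ge\varphi$ and $\varphi_d(kl)\ge\varphi_d(k)\varphi_d(l)$. In particular $\varphi_d(k)\le\varphi_d(l)$ when $k\mid l$. Finally, there is an absolute constant $C_0$ with
\begin{equation}\label{eq:count}
 \#\{s\in\N:\varphi(s)\le x\}\le C_0x\qquad(x>0).
\end{equation}
Indeed, the left-hand side is asymptotic to $\zeta(2)\zeta(3)x/\zeta(6)$; see \cite{Bat}.

\section{Series of periodic functions and GSI systems}\label{sec:nec}

\subsection{An inclusion--exclusion kernel}

We need a Fourier multiplier that preserves all frequencies whose order lies in a given set $R$, and that makes an $n$-periodic function uniformly small when $n$ is far from all its divisors in $R$. The construction is an inclusion--exclusion over a downward closed index set, as in Smolyak's formula \cite{Smo}. The point is the estimate, which does not depend on the number of maximal divisors of $n$ in $R$.

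\begin{lemma}\label{lem:kernel}
Let $R\subset\N$ be nonempty and closed under taking divisors. There is a function $\lambda$ on $(\Q/\Z)^d$, with $\lambda(\alpha)=1$ whenever $\ord\alpha\in R$, such that the operator $Lw=\sum_\alpha\lambda(\alpha)\hat w(\alpha)e_\alpha$ satisfies
\[
 \|Lw\|_\infty\le C_0\,\|w\|_{(n)}\max_{r\in R,\ r\mid n}\frac1{\varphi_d(n/r)}
\]
for all $n\in\N$ and all $n$-periodic functions $w$.
\end{lemma}

\begin{proof}
For $e\mid n$ let $\sigma_{n,e}$ be the uniform probability measure on
\[
 Y_{n,e}=\{y\in(\Z/n\Z)^d:\gcd(y_1,\dots,y_d,n)=e\}.
\]
This set has $\varphi_d(n/e)$ elements. If $n'\mid n$, reduction modulo $n'$ maps $\sigma_{n,e}$ to $\sigma_{n',\gcd(e,n')}$. Indeed, the image is a probability measure on $Y_{n',\gcd(e,n')}$ that is invariant under $\mathrm{GL}_d(\Z/n\Z)$, and this group acts transitively on that set.

With the M\"obius function $\mu$, define signed measures
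\[
 D_{n,r}=\sum_{e\mid r}\mu(r/e)\,\sigma_{n,e}\quad(r\mid n),
 \qquad
 \nu_n=\sum_{r\in R,\ r\mid n}D_{n,r}.
\]
Let $n'\mid n$. If $r\mid n'$, then $D_{n,r}$ reduces to $D_{n',r}$. If $r\nmid n'$, it reduces to zero. To see this, choose a prime $p$ that divides $r$ to a higher power than it divides $n'$. The nonzero terms of $D_{n,r}$ then come in pairs $e$, $e/p$ with opposite signs and with the same greatest common divisor with $n'$.

Hence $\nu_n$ reduces to $\nu_{n'}$, and
\[
 \lambda(\alpha)=\sum_{y}e_\alpha(y)\,\nu_n(\{y\})
\]
does not depend on the choice of a multiple $n$ of $\ord\alpha$. If $n\in R$, then all divisors of $n$ lie in $R$, and M\"obius inversion gives $\nu_n=\sigma_{n,n}=\delta_0$. So $\lambda(\alpha)=1$ when $\ord\alpha\in R$.

For $n$-periodic $w$ we have $Lw(x)=\sum_yw(x+y)\nu_n(\{y\})$, so it remains to bound the atoms of $\nu_n$. Put $\kappa=\min\{\varphi_d(n/r):r\in R,\ r\mid n\}$. For $y\in Y_{n,e}$,
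\[
 |\nu_n(\{y\})|\le\frac{\#\{s\in\N: es\in R,\ es\mid n\}}{\varphi_d(n/e)} .
\]
Every $s$ counted here satisfies
\[
 \varphi_d(n/e)\ge\varphi_d(s)\,\varphi_d\bigl(n/(es)\bigr)\ge\varphi(s)\,\kappa .
\]
By \eqref{eq:count}, the numerator is at most $C_0\varphi_d(n/e)/\kappa$. Thus $|\nu_n(\{y\})|\le C_0/\kappa$.
\end{proof}

\subsection{Fourier coefficients of a pointwise convergent series}

If a series of periodic functions sums to a constant at every point of $\Z^d$, its Fourier coefficients need not add up to those of the constant. The next result describes where they can fail to do so.

\begin{proposition}\label{prop:series}
For $j\in J$ let $w_j$ be an $n_j$-periodic function on $\Z^d$. Suppose that
\[
 \sup_{x\in\Z^d}\sum_j|w_j(x)|<\infty,\qquad
 \sup_j\|w_j\|_{(n_j)}<\infty,
\]
and that $\sum_jw_j(x)=c$ for a constant $c$ and all $x\in\Z^d$. Let $R$ be the set of all divisors of the orders of those $\alpha\in(\Q/\Z)^d$ for which
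\[
 \sum_j\hat w_j(\alpha)\ne c\,\delta_{\alpha,0}.
\]
Then $R$ is either empty or a weak renewal set for $(n_j\Z^d)_{j\in J}$.
\end{proposition}

\begin{proof}
By continuity, the bound on the finite partial sums of $\sum_j|w_j|$ extends from $\Z^d$ to $X$. Hence $\rho=c-\sum_jw_j$ is a bounded function on $X$, and dominated convergence gives
\[
 \hat\rho(\alpha)=c\,\delta_{\alpha,0}-\sum_j\hat w_j(\alpha).
\]
The function $\rho$ is a pointwise limit of continuous functions. Its points of continuity therefore form a dense $G_\delta$ set \cite[Theorem 24.14]{Kec}. Since $\rho$ vanishes on the dense set $\Z^d$, it vanishes at each of these points.

Suppose that the series in the definition of a weak renewal set, with $\cM=R$, converges for some $m\in R$:
\begin{equation}\label{eq:conv}
 \sum_{j:\ m\mid n_j}\ \max_{k\in K_j(m)}\frac1{\varphi_d(k)}<\infty .
\end{equation}
Choose $\alpha_0$ with $\hat\rho(\alpha_0)\ne0$ and $m\mid\ord\alpha_0$. We derive a contradiction in three steps.

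\emph{Step 1: removing the indices with $m\nmid n_j$.}
For each prime $p\mid m$, let $p^v$ be the exact power of $p$ in $m$. Since $p^v\mid\ord\alpha_0$, there is an element $t_p$ of the subgroup $p^{v-1}\Z_p^d\subset X$ with $e_{\alpha_0}(t_p)\ne1$. On the other hand, $e_\alpha(t_p)=1$ whenever $p^v\nmid\ord\alpha$. Put
\[
 \Delta=\prod_{p\mid m}(T_{t_p}-I),
\]
which is the identity if $m=1$. Then $\Delta e_{\alpha_0}\ne0$, and $\Delta e_\alpha=0$ unless $m\mid\ord\alpha$. In particular $\Delta w_j=0$ unless $m\mid n_j$. The numbers $\|\Delta w_j\|_{(n_j)}$ are bounded in $j$.

\emph{Step 2: $\Delta\rho$ agrees almost everywhere with a continuous function.}
Apply Lemma~\ref{lem:kernel} to the set
\[
 R'=\{r\in\N:\lcm(r,m)\in R\}.
\]
It is closed under taking divisors, and it contains every multiple of $m$ that lies in $R$. Let $m\mid n_j$, and let $r\in R'$ divide $n_j$. Then $k=n_j/\lcm(r,m)$ belongs to $K_j(m)$, and $\varphi_d(n_j/r)\ge\varphi_d(k)$. The lemma and \eqref{eq:conv} thus give $\sum_j\|L\Delta w_j\|_\infty<\infty$. Hence
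\[
 u=\Delta c-\sum_jL\Delta w_j
\]
is continuous on $X$. As $\lambda(0)=1$, its Fourier coefficients are $\hat u(\alpha)=\lambda(\alpha)\widehat{\Delta\rho}(\alpha)$. If $\widehat{\Delta\rho}(\alpha)\ne0$, then $\ord\alpha$ is a multiple of $m$ that lies in $R$, so $\lambda(\alpha)=1$. Therefore $u$ and $\Delta\rho$ have the same Fourier coefficients, and $u=\Delta\rho$ almost everywhere.

\emph{Step 3: this continuous function is zero.}
The function $\Delta\rho$ is a finite linear combination of translates of $\rho$. By Baire's theorem, there is a dense set of points $x$ at which $\Delta\rho$ is continuous and equal to zero. Sets of full Haar measure are dense in $X$, so $u(x)=\Delta\rho(x)=0$ at each such point. Hence $u=0$, and $\Delta\rho=0$ almost everywhere. But $\widehat{\Delta\rho}(\alpha_0)$ is a nonzero multiple of $\hat\rho(\alpha_0)$, a contradiction.
\end{proof}

\subsection{Necessary conditions for dual frames and orthonormal bases}

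Let $\cG=(c_j\Z^d)_{j\in J}$ be a scalar system in $\R^d$, and let $(g_j)$ and $(h_j)$ be Bessel generators with a common bound $B$. Recall that this forces $\|g_j\|^2\le B$ and $\|h_j\|^2\le B$.

\begin{lemma}\label{lem:local}
Let $a>0$, and suppose that $\cG$ has no weak renewal set contained in $a\N$. Let $F\subset\R^d$ be a measurable subset of a cube of side $1/a$, and let $\hat f=\one_F$. If
\[
 \sum_{j:\ a\mid c_j}\ \sum_{\gamma\in\Gamma_j}\ip{T_yf}{T_\gamma g_j}\ip{T_\gamma h_j}{T_yf}=\|f\|^2
 \qquad\text{for all }y\in a\Z^d,
\]
then
\begin{equation}\label{eq:local}
 |F|\le\sum_{j\in J}c_j^{-d}\,\|\hat g_j\one_F\|\,\|\hat h_j\one_F\| .
\end{equation}
\end{lemma}

\begin{proof}
For $a\mid c_j$ put $n_j=c_j/a$, and let $w_j(x)$ be the inner sum at $y=ax$. Then $w_j$ is $n_j$-periodic, and $\sum_j|w_j|\le B\|f\|^2$ by the Cauchy--Schwarz inequality. Parseval's identity on the cube gives
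\[
 \sum_{y\in a\Z^d}|\ip{T_yf}{g}|^2=a^{-d}\|\hat g\one_F\|^2\qquad(g\in L^2(\R^d)).
\]
Consequently
\[
 \|w_j\|_{(n_j)}\le\sum_{y\in a\Z^d}|\ip{T_yf}{g_j}\ip{h_j}{T_yf}|
 \le a^{-d}\|\hat g_j\one_F\|\,\|\hat h_j\one_F\|\le a^{-d}B .
\]
So Proposition~\ref{prop:series} applies with $c=|F|$. Its set $R$ is empty, since otherwise $aR$ would be a weak renewal set for $\cG$. Thus $|F|=\sum_j\hat w_j(0)$. Now use $|\hat w_j(0)|\le n_j^{-d}\|w_j\|_{(n_j)}$.
\end{proof}

Suppose that $\R^d$ is, up to a null set, a countable disjoint union of sets $F$ that satisfy \eqref{eq:local}. Summing over these sets and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bw}
 \infty=\sum_jc_j^{-d}\|g_j\|\,\|h_j\|\le B\cdot BW(\cG).
\end{equation}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(v)} in Theorem~\ref{thm:main}]
Suppose that dual frame generators exist and that (v) fails. Lemma~\ref{lem:local} applies with $a=1$ to every unit cube $F$. By \eqref{eq:bw} the bandwidth is infinite. But then $\{1\}$ is a renewal set, and hence a weak one.
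\end{proof}

\begin{proof}[Proof of the converse part of Theorem~\ref{thm:real}]
Let $(g_j)$ be band-limited orthonormal basis generators, and suppose that there is no weak renewal set. Put $E_j=\{\hat g_j\ne0\}$. By completeness, these sets cover $\R^d$ up to a null set. Fix $i$, and choose $L_i$ such that $E_i$ lies in a cube of side $L_i$. For $j\ne i$, orthogonality gives
\[
 \int\hat g_i(\omega)\overline{\hat g_j(\omega)}\,e^{-2\pi it\cdot\omega}\,d\omega=0
 \qquad(t\in\Gamma_i+\Gamma_j).
\]
If $c_i/c_j$ is irrational, then $\Gamma_i+\Gamma_j$ is dense, and so $\hat g_i\overline{\hat g_j}=0$. Otherwise $\Gamma_i+\Gamma_j=(c_i/r)\Z^d$ for some $r\in\N$. If $r\ge L_ic_i$, the integrals are the Fourier coefficients of $\hat g_i\overline{\hat g_j}$ on a cube of side $r/c_i$ containing $E_i$, so again $\hat g_i\overline{\hat g_j}=0$.

It follows that $a_i=c_i/\lceil L_ic_i\rceil!$ divides $c_j$ whenever $|E_i\cap E_j|>0$. Hence Lemma~\ref{lem:local} applies, with $h_j=g_j$ and $a=a_i$, to every measurable $F\subset E_i$ that lies in a cube of side $1/a_i$. Up to a null set, $\R^d$ is a countable disjoint union of such sets, with $i$ varying. Now \eqref{eq:bw} gives $BW(\cG)=\infty$.
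\end{proof}

\section{Orthonormal bases from renewal families}\label{sec:suf}

In this section $G$ is any second countable LCA group. We call a nonempty family $\cL$ of lattices a \emph{renewal family} for $\cG$ if
\begin{equation}\label{eq:family}
 \sum_{j:\ \Gamma_j\subset\Lambda}\ \max\Bigl\{\frac1{[\Lambda':\Gamma_j]}:\ \Lambda'\in\cL,\ \Gamma_j\subset\Lambda'\subset\Lambda\Bigr\}=\infty
 \qquad\text{for every }\Lambda\in\cL .
\end{equation}
If $\cM$ is a renewal set of a scalar system, then $\{a\Z^d:a\in\cM\}$ is a renewal family.

\begin{theorem}\label{thm:suf}
If $\cG$ has a renewal family, then it has Parseval generators. If in addition $G$ is not discrete, it has band-limited orthonormal basis generators.
\end{theorem}

The proof combines the coset exhaustion of \cite{BR} and \cite[Lemma 4.4]{FL} with a splitting of the frequency domain. Exhaustion driven by a divergent series also underlies the construction of wavelet sets in \cite{BS}. The basic step is the following.

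\begin{lemma}\label{lem:step}
Let $\Gamma\subset\Lambda'\subset\Lambda$ be lattices and $k=[\Lambda':\Gamma]$. Let $W\subset L^2(G)$ be a closed $\Lambda$-invariant subspace and $f\in W$. Then there is an orthogonal decomposition
\[
 W=S_\Gamma(u)\oplus W'\oplus W''
\]
in which $W'$ is $\Lambda'$-invariant, $W''$ is $\Lambda$-invariant, $f-u\in W''$ and
\[
 \|f-u\|^2\le(1-1/k)\|f\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\Lambda^\perp\subset\Lambda'^\perp\subset\Gamma^\perp$ and $[\Gamma^\perp:\Lambda'^\perp]=k$. Let $D$ be a Borel fundamental domain of $\Gamma^\perp$. The $k$ sets $D+\alpha+\Lambda'^\perp$, with $\alpha\in\Gamma^\perp/\Lambda'^\perp$, partition $\widehat G$. One of them, say $E$, satisfies $\|\hat f\one_E\|^2\ge\|f\|^2/k$. Put $\hat u=\hat f\one_E$.

Since $E$ is $\Lambda^\perp$-periodic, $W$ is the orthogonal sum of the $\Lambda$-invariant spaces $W\cap PW_E$ and $W''=W\cap PW_{\widehat G\setminus E}$. These contain $u$ and $f-u$, respectively. Every $\Lambda'^\perp$-periodic function agrees on $E$ with a $\Gamma^\perp$-periodic function, so $S_\Gamma(u)=S_{\Lambda'}(u)$. This is a $\Lambda'$-invariant subspace of $W\cap PW_E$. Let $W'$ be its orthogonal complement there.
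\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Suppose first that $G$ is not discrete. A \emph{stage} consists of a finite set $I\subset J$ of used indices, functions $g_j$ ($j\in I$) with orthonormal $\Gamma_j$-translates, a relatively compact Borel set $Q\subset\widehat G$, and an orthogonal decomposition
\[
 PW_Q=\bigoplus_{j\in I}S_{\Gamma_j}(g_j)\oplus W_1\oplus\dots\oplus W_s .
\]
Here each $W_l$ is required to be invariant under some lattice in $\cL$. We start with $I=\emptyset$ and $Q=\emptyset$, and we allow two moves.

(a) Enlarge $Q$ to a relatively compact Borel set $Q'$, and add $PW_{Q'\setminus Q}$ to the list of spaces $W_l$.

(b) Take an unused index $j$ and lattices $\Lambda,\Lambda'\in\cL$ with $\Gamma_j\subset\Lambda'\subset\Lambda$. Apply Lemma~\ref{lem:step} to a $\Lambda$-invariant space $W_l$ and a vector in it, and replace $W_l$ by $W'$ and $W''$. We then complete $S_{\Gamma_j}(u)$ as follows. Since $\widehat G$ is not compact, $\Gamma_j^\perp$ is infinite, so it has a relatively compact fundamental domain $D$ that is disjoint from $Q$. Put
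\[
 K=\{\omega\in D:[u]_{\Gamma_j}(\omega)=0\},\qquad \hat v=\hat u+\one_K .
\]
Then $[v]_{\Gamma_j}>0$ almost everywhere, and $S_{\Gamma_j}(v)=S_{\Gamma_j}(u)\oplus PW_K$. Let $g_j$ be the normalization \eqref{eq:normalize} of $v$, add $j$ to $I$, and replace $Q$ by $Q\cup K$.

Both moves produce a new stage. The completion in (b), carried out with $u=0$ and without changing any $W_l$, also allows us to use up any prescribed index.

Now let $f$ be band-limited and $\varepsilon>0$. We claim that from any stage, finitely many moves bring $f$ within $\varepsilon$ of $\bigoplus_{j\in I}S_{\Gamma_j}(g_j)$. By (a) we may assume $f\in PW_Q$. Let $f_l$ be the component of $f$ in $W_l$, and let $W_1$ be invariant under $\Lambda\in\cL$.

Apply (b) to $W_1$ and $f_1$, with an unused index $j$ such that $\Gamma_j\subset\Lambda$, and with a lattice $\Lambda'$ attaining the maximum in \eqref{eq:family}. Denote this maximum by $1/k_j$. Repeat with $W''$ and $f_1-u$, the same $\Lambda$, and the next such index, and continue in this way. The squared distance from $f_1$ to the span of the spaces $S_{\Gamma_j}(g_j)$ is at most $\|f_1\|^2\prod(1-1/k_j)$, with the product over the indices just used. The series $\sum1/k_j$ over the unused indices diverges, so this distance is below $\varepsilon/s$ after finitely many moves. The spaces $W_2,\dots,W_s$ have not changed, and we treat them in turn. This proves the claim.

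Finally, take a sequence $(f^{(t)})$ of band-limited functions in which each member of a countable dense set occurs infinitely often. In round $t$, apply the claim to $f^{(t)}$ with $\varepsilon=1/t$, and use up the $t$-th element of $J$ if it is still unused. The resulting GSI system is orthonormal and complete, and its generators are band-limited.

If $G$ is discrete, we omit the completion. We let $g_j$ be the normalization \eqref{eq:normalize} of $u$, and we put $g_j=0$ for indices that are never used. Then $L^2(G)$ is the orthogonal sum of the spaces $S_{\Gamma_j}(g_j)$, and each of them carries a Parseval frame.
\end{proof}

For scalar systems of infinite bandwidth, tight frame generators exist by \cite[Proposition 3.18]{FL}. We need the following variant.

\begin{lemma}\label{lem:infinite}
A scalar system of infinite bandwidth has band-limited orthonormal basis generators.
\end{lemma}

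\begin{proof}
Take $J=\N$. It suffices to find disjoint bounded fundamental domains $K_j$ of $c_j^{-1}\Z^d$ that cover $\R^d$ up to a null set, and to put $\hat g_j=c_j^{d/2}\one_{K_j}$.

Suppose that $K_1,\dots,K_{j-1}$ have been chosen. Let $L\in\N$, and let $Y$ be the part of $C_L=[-L/2,L/2)^d$ that they do not cover. Some half-open cube $D$ of side $1/c_j$ satisfies $|Y\cap D|\ge\lceil Lc_j\rceil^{-d}|Y|$. Put
\[
 K_j=(Y\cap D)\cup\bigl((D\setminus Y)+\alpha\bigr),
\]
where $\alpha\in c_j^{-1}\Z^d$ is so large that $D+\alpha$ misses $C_L$ and the earlier sets. Since $\sum_j\lceil Lc_j\rceil^{-d}=\infty$, finitely many such steps make $|Y|<1/L$. Do this for $L=1,2,\dots$ in turn, with at least one step for each $L$.
\end{proof}

Theorem~\ref{thm:suf} and Lemma~\ref{lem:infinite} complete the proof of Theorem~\ref{thm:real}. Theorem~\ref{thm:suf} also gives (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. Under either additional hypothesis of that theorem, $k^d/\varphi_d(k)$ is bounded as $k$ runs through the divisors of the $n_j$. Hence (v)$\Rightarrow$(i), and Theorem~\ref{thm:main} is proved.

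\begin{remark}
A union of renewal sets is a renewal set. For integer steps one can therefore test condition (i) by pruning. Start with $\cM=\N$, discard every $a$ for which the series in \eqref{eq:renewal} converges, and repeat, transfinitely if necessary. Condition (i) holds exactly when something is left.
\end{remark}

\section{Frames without tight frames}\label{sec:gap}

A GSI frame need not have a GSI dual \cite[Proposition 1.1]{FL}. We now construct a lattice system over which frames exist but none of them has a GSI dual. The construction covers $\Z^d$ almost evenly by weighted cosets, while making sure that each step has a large factor that divides no other step.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix an enumeration of $\Z^d$. A \emph{task} consists of a coset $C=y+a\Z^d\subset\Z^d$, a weight $\theta\in(0,1]$, a depth $l\ge0$ and a label $(q,k)\in\N\times\Z^d$. For each label we begin with one task, which has $C=\Z^d$, $\theta=1$ and $l=0$. Processing a task creates finitely many new ones. We process tasks one at a time, in an order that eventually reaches all of them.

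The $j$-th task is processed as follows. Let $x_j$ be the first point of $C$, and put $r=2^{q+l+1}$. Let $P_j$ be a product of $r$ distinct primes, all larger than $2^j$ and not used before. Set
\[
 n_j=aP_j,\qquad \theta_j=\theta .
\]
For each prime $p\mid P_j$, and each coset of $(n_j/p)\Z^d$ in $C$ that does not contain $x_j$, create a \emph{child} task with that coset, weight $\theta/r$, depth $l+1$ and the same label.

\emph{Frames exist.} Let $x\in C$. If $x\equiv x_j\pmod{n_j}$, then $x$ lies in no child. Otherwise $x\not\equiv x_j\pmod{n_j/p}$ for all primes $p\mid P_j$ with at most one exception, so $x$ lies in $r-1$ or $r$ children. In both cases
\begin{equation}\label{eq:task}
 (1-1/r)\,\theta\le\theta\,\one_{x_j+n_j\Z^d}(x)+\sum_{\text{children containing }x}\frac{\theta}{r}\le\theta .
\end{equation}
The first point of a child comes strictly later than that of its parent. Hence the tasks containing a given point $x$ have bounded depth. Let $J_{q,k}$ be the set of indices of the tasks with label $(q,k)$. Iterating \eqref{eq:task} and using $\prod_{l\ge0}(1-2^{-q-l-1})\ge1-2^{-q}$, we obtain
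\begin{equation}\label{eq:cover}
 1-2^{-q}\le\sum_{j\in J_{q,k}}\theta_j\,\one_{x_j+n_j\Z^d}(x)\le1\qquad(x\in\Z^d).
\end{equation}
Define $f_k$ by $\hat f_k=\one_{k+[0,1)^d}$, so that $(T_xf_k)_{x,k\in\Z^d}$ is an orthonormal basis of $L^2(\R^d)$. Fix $q$. Put $g_j=\theta_j^{1/2}T_{x_j}f_k$ for $j\in J_{q,k}$, $k\in\Z^d$, and put $g_j=0$ for all other $j$. The frame operator of this GSI system is diagonal in the basis $(T_xf_k)$, and its entries are the sums in \eqref{eq:cover}. So the system is a frame with bounds $1-2^{-q}$ and $1$.

\emph{Dual frames do not exist.} The primes in $P_j$ occur only in $n_j$ and in the steps belonging to descendants of the $j$-th task, and each of the latter steps lacks one of these primes. Hence $P_j$ divides $n_i$ only for $i=j$.

Suppose that $\cM\subset\N$ is a weak renewal set. The terms of its defining series are at most one, so every $b\in\cM$ divides infinitely many steps. Therefore no $b\in\cM$ is divisible by any $P_j$. It follows that every $k\in K_j(a)$ has a prime factor larger than $2^j$, whence $\varphi_d(k)\ge2^j$. The defining series thus converge, which is absurd. By Theorem~\ref{thm:main}, there are no dual frame generators.
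\end{proof}

\section{Applications and extensions}\label{sec:app}

\subsection{The group of integers and two examples}

In $\Z$ every lattice has an integer step, so our methods apply to all lattice systems.

\begin{corollary}
Let $\cG=(n_j\Z)_{j\in J}$ in $G=\Z$. If $\sum_j1/n_j\ge1$ or there is a renewal set in $\N$, then $\cG$ has Parseval generators in $\ell^2(\Z)$. If it has Parseval generators, then $\sum_j1/n_j\ge1$ or there is a weak renewal set in $\N$.
\end{corollary}

\begin{proof}
If $\sum_j1/n_j\ge1$, partition the circle $\R/\Z$, up to a null set, into arcs $K_j$ of length at most $1/n_j$, and put $\hat g_j=n_j^{1/2}\one_{K_j}$, as in \cite[Theorem 3.16]{FL}. If there is a renewal set, apply Theorem~\ref{thm:suf}.

Conversely, for Parseval generators put $w_j(x)=\sum_{\gamma\in n_j\Z}|g_j(x-\gamma)|^2$. Then $\sum_jw_j=1$ and $\|w_j\|_{(n_j)}=\|g_j\|^2\le1$. If there is no weak renewal set, Proposition~\ref{prop:series} gives $1=\sum_j\hat w_j(0)\le\sum_j1/n_j$.
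\end{proof}

\begin{example}
Let $n_j=2^jp_j$ with distinct odd primes $p_j$. The bandwidth is finite, and no lattice of the system contains another. Nevertheless, $(n_j\Z^d)_j$ has orthonormal basis generators in $L^2(\R^d)$ if
\[
 \sum_jp_j^{-d}=\infty,
\]
because the powers of $2$ then form a renewal set. If the series converges, there are not even dual frame generators. Indeed, an element of a weak renewal set in $\N$ divides infinitely many steps and so is a power of $2$. Every $k\in K_j(a)$ is then a multiple of $p_j$. In particular, the sequence of all odd primes yields a basis for $d=1$ and no tight frame for $d\ge2$.
\end{example}

\begin{example}
One cannot restrict Definition~\ref{def:renewal} to divisibility chains. Let $d=1$, and let $s$ range over the nodes of the infinite binary tree, with $|s|$ the level of $s$ and $\preceq$ the ancestor relation. Assign the primes congruent to $1$ modulo $4$ to the nodes in increasing order, level by level. The resulting primes $p_s$ satisfy $2^{|s|}\le p_s\le C(|s|+1)2^{|s|}$. Choose distinct primes $q_s\equiv3\pmod4$ with $\sum_s1/q_s<\infty$, and put
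\[
 a_s=\prod_{t\preceq s}q_t,\qquad n_s=a_sp_s .
\]
The series $\sum_{t\succeq s}1/p_t$ diverges for every $s$. So the $a_s$ form a renewal set, and an orthonormal basis exists.

Now suppose that a chain $\cM\subset\N$ were a weak renewal set. Its elements divide infinitely many steps, so they involve only primes $q_t$, and these nodes $t$ lie on one branch. Every $k\in K_s(a)$ is then a multiple of $p_s$ if $s$ is on this branch, and a multiple of $q_s$ if it is not. The defining series converge, a contradiction.
\end{example}

\subsection{No Borel criterion}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
It is enough to test the Parseval identity on a countable dense subset of $L^2(\R^d)$. The pairs $((n_j),(g_j))$ that satisfy it therefore form a Borel subset of $\N^\N\times L^2(\R^d)^\N$. The set in the theorem is its projection, and so is analytic.

The trees on $\N$ that have an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kec}. We reduce this set continuously to ours. Index the steps by the finite sequences $s$ of natural numbers, and fix distinct primes $p_s$ with $\sum_s1/(p_s-1)<\infty$. For a tree $\mathcal T$ put
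\[
 n_s=\prod_{t\preceq s}p_t\quad\text{if }s\in\mathcal T,\qquad n_s=p_s\quad\text{otherwise},
\]
where $t\preceq s$ means that $t$ is an initial segment of $s$. The sequence $(n_s)$ depends continuously on $\mathcal T$. If $\mathcal T$ has an infinite branch, the steps along it form a renewal set, and Parseval generators exist.

Conversely, suppose that Parseval generators exist. By Theorem~\ref{thm:main} there is a weak renewal set $\cM\subset\N$. If some $a\in\cM$ had no proper multiple in $\cM$, its series would be $\sum_{s:\,a\mid n_s}1/\varphi_d(n_s/a)$. This converges, because $p_s$ divides $n_s/a$ for all but finitely many of these $s$. Hence $\cM$ contains a strictly increasing chain $a_1\mid a_2\mid\cdots$.

Each $a_i$ divides some step. So it is squarefree, and the nodes $t$ with $p_t\mid a_i$ are pairwise comparable. They belong to $\mathcal T$ as soon as there are at least two of them. Thus $\mathcal T$ has infinitely many pairwise comparable nodes, and hence an infinite branch.
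\end{proof}

\subsection{Tight frames with non-integer steps}

The hypothesis of integer steps in Theorem~\ref{thm:main} cannot be dropped, even for rational steps. The reason is that an average over many lattices can imitate their intersection.

\begin{proposition}\label{prop:rational}
There is a lattice system in $\R$ with rational steps and finite bandwidth that has compactly supported Parseval generators, but has no weak renewal set. In particular it has no band-limited orthonormal basis generators.
\end{proposition}

\begin{proof}
All steps will have the form $2^l/q$, where each odd prime $q$ is used at most once. A number $a>0$ divides such a step only if $a$ is rational and $q$ divides its denominator. So $a$ divides only finitely many steps, and there is no weak renewal set. The last assertion will then follow from Theorem~\ref{thm:real}.

Suppose that finitely many steps have been chosen, all dividing a power $N$ of $2$, together with compactly supported generators. Suppose also that their frame operator $S$ satisfies $H=I-S\ge\delta I$ for some $\delta>0$. Initially $S=0$ and $N=1$. The operator $H$ commutes with $T_N$ and preserves compactness of supports.

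Given a compactly supported unit vector $f$ and $\eta\in(0,1)$, put
\[
 g=(1-\eta)\ip{Hf}{f}^{-1/2}Hf .
\]
Choose new odd primes $q_1,\dots,q_K$ with $\|g\|^2/K\le\eta\delta$. Then choose a power $n\ge N$ of $2$ so large that
\begin{itemize}
\item the translates of $g$ by the points of $\bigcup_i(n/q_i)\Z$ have disjoint supports;
\item $\ip{T_{kn}f}{Hf}=0$ for all integers $k\ne0$;
\item $\sum_iq_i/n\le\eta$.
\end{itemize}
Add the $K$ lattices $(n/q_i)\Z$, each with generator $K^{-1/2}g$. Any two of them meet exactly in $n\Z$. The frame operator therefore increases by $S_0+S_1$, where
\[
 S_0=\sum_{k\in\Z}\ip{\cdot}{T_{kn}g}T_{kn}g,
 \qquad 0\le S_1\le\frac{\|g\|^2}{K}I\le\eta\delta I .
\]
The vectors $\ip{Hf}{f}^{-1/2}H^{1/2}T_{kn}f$ are orthonormal, so $S_0\le(1-\eta)^2H$. Also $\ip{S_0f}{f}\ge|\ip{f}{g}|^2=(1-\eta)^2\ip{Hf}{f}$. Hence the new remainder $H'=H-S_0-S_1$ satisfies
\[
 H'\ge(\eta-\eta^2)\delta I,\qquad \ip{H'f}{f}\le2\eta .
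\]
All steps now divide $n$, so the construction can be repeated.

Use $\eta=2^{-t}$ in round $t$, and let $f$ run through a countable dense set of compactly supported unit vectors, each taken infinitely often. The total bandwidth is at most one. The remainders decrease to a positive operator whose quadratic form vanishes on a dense subset of the unit sphere. This operator is zero, so the resulting system is a Parseval frame.
\end{proof}

Two questions remain. For $d=1$, does (iv) imply (i) in Theorem~\ref{thm:main} without a bound on $n_j/\varphi(n_j)$? And for arbitrary real steps, can renewal sets be combined with the averaging of Proposition~\ref{prop:rational} into a criterion for tight frames?

\end{document}
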